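\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathfrak G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Slowly separating charge transfer models]{Uniform asymptotic completeness and sharp dispersive constants for slowly separating one-dimensional charge transfer models}
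\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider one-dimensional matrix Schr\"odinger equations with $m$ moving potentials whose velocities differ by at least $\delta$, for arbitrary $\delta\in(0,1]$. If the initial distances exceed $C\log(2/\delta)$, asymptotic completeness holds with bounds independent of $\delta$, even with threshold resonances and unstable modes. The dispersive estimates also hold, but not uniformly. For generic potentials, put $p=\lfloor m/2\rfloor$ and $N=\delta^{-2p/(2p+1)}$. The best $L^q_tL^r_x$ Strichartz constant has order $N^{1/q}$, and the best constant in the profile estimate of Chen and Moutinho has order $N^{1/2}$. The best $L^1\to L^\infty$ constant has order $\delta^{-2/3}$ for two potentials, and lies between $\delta^{-cm}$ and $\delta^{-Cm}$ for $m$ potentials.
\end{abstract}
\maketitle
\tableofcontents

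\section{Introduction}
\subsection{Background}
Fix $m\ge2$. Linearizing a nonlinear Schr\"odinger equation at a train of $m$ solitons leads to the charge transfer model
\begin{equation}\label{CTM}\tag{CTM}
i\partial_t\psi=H(t)\psi,\qquad H(t)=H_0+\sum_{j=1}^mV_j(t),\qquad H_0=-\sigma_3\partial_x^2,\qquad t\ge0,
\end{equation}
for $\psi(t)\in L^2(\R;\C^2)$. Here $V_j(t)=\g_j(t)V_j\g_j(t)^{-1}$, with
\[
V_j=\begin{pmatrix}U_j&W_j\\-W_j&-U_j\end{pmatrix},\qquad
(\g_j(t)u)(x)=e^{i\sigma_3(k_jx-k_j^2t+\omega_jt+\gamma_j)}u(x-x_j(t)),
\]
$x_j(t)=y_j+v_jt$, $k_j=v_j/2$, $\omega_j>0$ and $\gamma_j\in\R$. The Galilei transformation $\g_j(t)$ maps solutions of $i\partial_tu=H_ju$, where $H_j=H_0+\omega_j\sigma_3+V_j$, to solutions of the equation containing only the $j$th potential. We write $U(t,\tau)$ for the propagator of \eqref{CTM}.

Scattering for scalar models goes back to Yajima \cite{Y} and Graf \cite{Gr}. Dispersive estimates in dimension at least three are due to Rodnianski, Schlag and Soffer \cite{RSS} and Cai \cite{Cai}. In dimension one, Perelman \cite{P} treated two potentials with a large relative velocity. Chen and Moutinho \cite[Theorems 1.13 and 1.18]{CM1} proved asymptotic completeness and decay for any $m$, again for large relative velocities. Their sequel \cite{CM2} allows all distinct velocities. When unstable modes are present, it does not decompose a general solution into exact solutions, and its projection does not commute with the flow. Neither paper quantifies the dependence of its constants on the velocities.

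This paper determines what happens as the relative velocities tend to zero. We show that the $L^2$ theory is uniform. The dispersive constants generically blow up, because slow waves are trapped between the potentials, and we find their rates.

\subsection{Organization and notations}
Section \ref{sec:one} treats one potential, and Section \ref{sec:net} studies multiple scattering. Theorems \ref{thm:AC}, \ref{thm:up} and \ref{thm:low} are proved in Sections \ref{sec:AC}, \ref{sec:disp} and \ref{sec:low}, respectively.

The Pauli matrices are $\sigma_1,\sigma_3$, and $e_1=(1,0)^T$. The Fourier transform is unitary. We put $X^\dagger=\sigma_3X^*\sigma_3$ and $\cC\psi=\sigma_1\bar\psi$. The flow commutes with $\cC$ and preserves $\langle\sigma_3\psi,\psi'\rangle$. If $\mu$ is the Fourier transform of a finite measure, $\|\mu\|_W$ is the total variation of that measure. We use Carlson's inequality $\|\mu\|_W^2\lesssim\|\mu\|_2\|\mu'\|_2$.

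\emph{All constants depend only on $H_1,\dots,H_m$, and never on $v_j,y_j,\gamma_j$ or $\delta$.} The small constant $\beta>0$ may decrease finitely many times.

\subsection{Main results}
\subsubsection{Assumptions on the potentials}
The functions $U_j,W_j$ are real, measurable and $O(e^{-c|x|})$. We always assume:
\begin{itemize}
\item[(H1)] $H_j$ has no eigenvalue in $(-\infty,-\omega_j]\cup[\omega_j,\infty)$.
\end{itemize}
The smoothness, the evenness and the hypotheses (H2), (H3) on the discrete spectrum in \cite{CM1,CM2} are not needed. Let $s_j(\ka)$ be the transmission coefficient of $H_j$ (Lemma \ref{lem:F}). Some statements use one of the following conditions, for every $j$.
\begin{itemize}
\item[(H4)] $H_jF=\omega_jF$ has no nonzero bounded solution.
\item[(G)] (H4) holds, and the only real zero of $s_j$ is a simple zero at $0$.
\end{itemize}
Scalar models correspond to $W_j=0$ and $\omega_j$ large. For them, (G) is the usual genericity condition that $-\partial_x^2+U_j$ has no zero resonance \cite{DT}.

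For $0<\delta\le1$, call the velocities and positions \emph{$\delta$-admissible} if
\begin{equation}\label{adm}
\min_j(v_{j+1}-v_j)\ge\delta,\qquad L:=\min_j(y_{j+1}-y_j)\ge C_0\log(2/\delta),
\end{equation}
where $C_0$ is a sufficiently large constant. We put $\eps(t)=e^{-\beta(L+\delta t)}$. By \eqref{adm}, any fixed power of $1/\delta$ can be absorbed into $\eps(t)$ by halving $\beta$, and $\eps(t)$ is as small as we need.

\subsubsection{Asymptotic completeness}
Let $P_{d,j}$ be the Riesz projection onto the discrete spectrum of $H_j$. Put $X_d=\bigoplus_j\Ran P_{d,j}$, $\Lambda=\bigoplus_jH_j$ on $X_d$, and $D(t)z=\sum_j\g_j(t)z_j$. The explicit dispersive map $S(t)$ is defined in Section \ref{sec:AC}.

\begin{theorem}[Uniform asymptotic completeness]\label{thm:AC}
Let $0<\delta\le1$ and assume \eqref{adm}. There are operators $\Omega(t):L^2\to L^2$ and $\G(t):X_d\to L^2$ with the following properties.
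\begin{enumerate}
\item The solutions of \eqref{CTM} are exactly the functions
\[
\psi(t)=\Omega(t)f+\G(t)e^{-it\Lambda}z,\qquad (f,z)\in L^2\oplus X_d,
\]
and $\|\psi(t)\|_2\asymp\|f\|_2+\|e^{-it\Lambda}z\|$ for all $t\ge0$.
\item $\|\Omega(t)-S(t)\|+\|\G(t)-D(t)\|\lesssim\eps(t)$, and $\|\Omega(t)f-e^{-itH_0}f\|_2\to0$ as $t\to\infty$.
\item $P_c(t)=\Omega(t)\Omega(t)^\dagger$ is the projection onto $\Ran\Omega(t)$ along $\Ran\G(t)$. It commutes with the flow, and $\|U(t,\tau)P_c(\tau)\|_{L^2\to L^2}\lesssim1$ for all $t,\tau\ge0$.
\end{enumerate}
\end{theorem}

\subsubsection{The dispersive constants}
Between $x_j(t)$ and $x_{j+1}(t)$, the function $S(t)(f,0)$ is a free wave plus terms localized at the potentials. The Fourier transforms of these free waves are $(\phi_0,\dots,\phi_m)=A\hat f$, with $A$ given by Lemma \ref{lem:B}. They are the profiles of \cite[Definition 1.5]{CM1}, and $\|A\|$ corresponds to the constant $C_v$ in the $L^2$ profile estimate of \cite[Theorem 1.13]{CM1}. For $4\le q\le\infty$ and $2/q+1/r=1/2$, define
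\begin{gather*}
\sA(\delta)=\sup\|A\|,\qquad \sS_q(\delta)=\sup\|U(\cdot,0)P_c(0)\|_{L^2\to L^q([0,\infty);L^r)},\\
\sK(\delta)=\sup\,\sup_{t\ne\tau}|t-\tau|^{1/2}\|U(t,\tau)P_c(\tau)\|_{L^1\to L^\infty},
\end{gather*}
where the outer suprema run over all $\delta$-admissible configurations. Let $n_j(\ka)\ge0$ be the order of vanishing of $s_j$ at $\ka$, and put
\begin{equation}\label{p}
p=\max_{\ka\in\R}\ \max_{1\le j<m}\ \min\Big(\sum_{i\le j}n_i(\ka),\ \sum_{i>j}n_i(\ka)\Big),\qquad N=\delta^{-\frac{2p}{2p+1}}.
\end{equation}

\begin{theorem}[Upper bounds]\label{thm:up}
For $0<\delta\le1$,
\[
\sA(\delta)\lesssim N^{1/2},\qquad \sS_q(\delta)\lesssim N^{2/q},\qquad \sK(\delta)\lesssim N^{(m+1)/2}.
\]
Under (H4), $\sS_q(\delta)\lesssim N^{1/q}$. If $m=2$ and $p=1$, then $\sK(\delta)\lesssim\delta^{-2/3}$.
\end{theorem}

In particular, all the estimates are uniform in the velocities if no two transmission coefficients share a real zero.

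\begin{theorem}[Optimality]\label{thm:low}
Assume (G), so that $p=\lfloor m/2\rfloor$. As $\delta\to0$,
\[
\sA(\delta)\asymp N^{1/2},\qquad \sS_q(\delta)\asymp N^{1/q},\qquad N^{\max(1,\frac{p-1}6)}\lesssim\sK(\delta)\lesssim N^{\frac{m+1}2}.
\]
For $m=2$, $\sK(\delta)\asymp\delta^{-2/3}$.
\end{theorem}

\begin{remark}
The case $m=2$ suggests that $\sK\asymp N$ in general. Theorem \ref{thm:low} disproves this for $m\ge16$, and shows that the exponent of $\sK$ grows linearly in $m$. We do not determine its exact value for $m\ge3$. We also do not decide whether the logarithm in \eqref{adm} is necessary, and we do not revisit the weighted and Sobolev estimates of \cite{CM1,CM2}.
\end{remark}

\subsection{Outline of the method}
The momentum of a wave relative to the next potential drops by about $\delta$ at each crossing of a gap. It therefore stays of size $h$ for $h/\delta$ crossings. At such momenta, $p$ barriers may let through only a fraction $h^{2p}$ of the mass per crossing. The two effects balance at $h=\delta^{1/(2p+1)}$, after $N$ crossings.

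The gluing of one-potential waves through profiles comes from \cite{P,CM1}, and iterated reflections were used in \cite{CM2} to invert the dispersive map. Here we parametrize the profiles by the outgoing state, which avoids division by $s_j$, and we sum all the reflections in a single operator $B=AA^*$. The use of Wiener norms follows \cite{GS}. Unstable modes are handled by Levinson's method of asymptotic integration \cite{Le}, and the Strichartz bound uses the $V^2$ decomposition of \cite{KT,HHK}. The pointwise lower bounds exploit Talbot revivals, which are well known for an expanding box \cite{Co}.

\section{Scattering theory for one potential}\label{sec:one}
In this section we drop the index $j$. For smooth even potentials the results are in \cite{BP,KS,CM1}. We give proofs under the present assumptions.

\begin{lemma}\label{lem:F}
There are solutions $F^\pm(\cdot,\ka)$ of $HF=(\omega+\ka^2)F$ and a matrix $\Sigma(\ka)$, analytic for $|\im\ka|<\beta$, such that for $a=(a^+,a^-)\in\C^2$ and $b=\Sigma(\ka)a$,
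\begin{equation}\label{asym}
a\cdot F=\big(a^+e^{i\ka x}+b^-e^{-i\ka x}\big)1_{x<0}\,e_1+\big(b^+e^{i\ka x}+a^-e^{-i\ka x}\big)1_{x>0}\,e_1+a\cdot\rho(x,\ka).
\end{equation}
Here $|\Sigma-I|\lesssim\langle\ka\rangle^{-1}$, and $\langle\ka\rangle|\rho|+|\partial_x\rho|\lesssim e^{-\beta|x|}$ for $x\neq0$. For real $\ka$, the matrix
\[
\Sigma=\begin{pmatrix}s&r^+\\r^-&s\end{pmatrix}\quad\text{is unitary, and}\quad\Sigma(-\ka)=\overline{\Sigma(\ka)}=\sigma_1\Sigma(\ka)^*\sigma_1 .
\]
Under (H4), $F^\pm(\cdot,0)=0$, so $s(0)=0$ and $r^\pm(0)=-1$.
\end{lemma}

\begin{proof}
Take $4\beta<\sqrt\omega$ with $|V|\lesssim e^{-4\beta|x|}$. The free resolvent $R_0(\ka)$ at $\omega+\ka^2$ has kernel
\[
\operatorname{diag}\Big(\frac{ie^{i\ka|x-y|}}{2\ka},\ -\frac{e^{-\mu|x-y|}}{2\mu}\Big),\qquad\mu=\sqrt{\ka^2+2\omega}.
\]
On $e^{2\beta|x|}L^\infty$, the family $R_0V$ is compact and meromorphic in the strip, with a rank one pole at $0$ and norm $O(1/|\ka|)$ at infinity. By the meromorphic Fredholm theorem, $F^\pm=(I+R_0V)^{-1}e^{\pm i\ka x}e_1$ is meromorphic. For $x>0$,
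\[
(R_0VF)_1(x)=\frac{ie^{i\ka x}}{2\ka}\int_\R e^{-i\ka y}(VF)_1\,dy-\int_x^\infty\frac{\sin\ka(y-x)}\ka(VF)_1\,dy,
\]
and there is a similar formula for $x<0$. Since $\re\mu>4\beta$, this gives \eqref{asym} and the stated bounds away from the poles.

For real $\ka\ne0$, consider any solution that is a sum of plane waves as in \eqref{asym} and an exponentially decaying term. Since $\sigma_3V$ is real symmetric, its Wronskian $\im(F^*F')$ is constant, so $|a|=|b|$. By (H1), the solution is determined by $a$. Thus $\Sigma$ is unitary and has no real poles. Applying uniqueness to $F^\pm(\cdot,-\ka)$ and $\overline{F^\pm}$ gives the symmetries, and these force equal diagonal entries.

At a real pole of $F^\pm$, the leading Laurent coefficient would be a solution without plane waves, contrary to (H1). So there are no poles after shrinking $\beta$. Finally, $F^\pm(\cdot,0)$ is bounded, which gives the last assertion.
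\end{proof}

Since $s$ is analytic and tends to $1$, it has finitely many real zeros, so $p<\infty$. For $a\in L^2(\R_+;\C^2)$, put $\cF a=(2\pi)^{-1/2}\int_0^\infty a(\ka)\cdot F(\cdot,\ka)\,d\ka$.

\begin{lemma}\label{lem:exp}
The operator $H$ has finitely many eigenvalues, and its generalized eigenfunctions decay exponentially. Moreover $P_d^\dagger=P_d$, $P_d\cF=0$, and
\[
I=P_d+P^++\cC P^+\cC,\qquad P^+=\cF\cF^*\sigma_3 .
\]
\end{lemma}

\begin{proof}
For $g\in C_c^\infty$, the function $u(\ka)=(I+R_0V)^{-1}R_0g$ continues the resolvent meromorphically to the strip. Its plane wave part on $\pm x>0$ is $b^\pm e^{i\ka|x|}e_1$, and Green's formula gives
\[
b^\mp=\frac i{2\ka}\int(F^\pm)^T\sigma_3g\,dx .
\]
The Laurent coefficient argument shows that $\ka u(\ka)$ has no real poles. For real $\ka\neq0$, uniqueness gives
\[
u(\ka)-u(-\ka)=\frac i{2\ka}\sum_\pm F^\pm\langle\sigma_3g,F^\pm\rangle .
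\]
The negative half-line is covered by $\cC H\cC=-H$.

By meromorphy, eigenvalues do not accumulate at the essential spectrum. By the Neumann series they are bounded, and $\langle(H-z)^{-1}g,g'\rangle=-z^{-1}\langle g,g'\rangle+O(|z|^{-3/2})$ for $g,g'\in C_c^\infty$ and large nonreal $z$. Integrate the resolvent over a large circle and collapse the contour onto the spectrum. The singularities at $\pm\omega$ are integrable, and we obtain the expansion.

Exponential decay follows from that of the free resolvent kernel. Finally, $H^\dagger=H$ gives $P_d^\dagger=P_d$. It also gives $\langle\sigma_3z,F^\pm\rangle=0$ for $z\in\Ran P_d$, since $H-\omega-\ka^2$ is invertible on that space.
\end{proof}

Let $(\cJ a)(\ka)=\sigma_1a(-\ka)$ on $L^2(\R;\C^2)$. By Lemma \ref{lem:F}, $\cJ\Sigma$ is self-adjoint and unitary. If $a=\cJ\Sigma a$, then $a\cdot F$ is even in $\ka$ by uniqueness. Hence
\begin{equation}\label{Fa}
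\cF(a|_{\R_+})(x)=\big(1_{x<0}\,\check a^+(x)+1_{x>0}\,\check a^-(-x)\big)e_1+\frac1{2\sqrt{2\pi}}\int_\R a(\ka)\cdot\rho(x,\ka)\,d\ka .
\end{equation}

\section{Properties of the profiles}\label{sec:net}
\subsection{The scattering network}
Put $d_j=k_{j+1}-k_j\ge\delta/2$ and $\ell_j=y_{j+1}-y_j$ for $1\le j<m$. Set $k_0=x_0=-\infty$, $k_{m+1}=x_{m+1}=\infty$ and $I_j=(k_j,k_{j+1})$. \emph{Gap $j$} is the interval $(x_j(t),x_{j+1}(t))$. No condition on $L$ is used in this section. Let
\[
\Gamma_j\phi(\ka)=e^{i\chi_j+i\ka y_j}\phi(k_j+\ka),\qquad\chi_1=0,\quad\chi_{j+1}-\chi_j=d_j(y_j+y_{j+1})/2 .
\]
Attach to each gap two functions $\phi_j^\pm\in L^2(\R)$, heading right and left. For $\Phi=(\phi_j^\pm)_{j=0}^m$, the amplitudes arriving at and leaving the $j$th potential are
\[
(\cI\Phi)_j(\ka)=\big(\Gamma_j\phi^+_{j-1}(\ka),\Gamma_j\phi_j^-(-\ka)\big),\qquad(\cO^*\Phi)_j(\ka)=\big(\Gamma_j\phi_j^+(\ka),\Gamma_j\phi^-_{j-1}(-\ka)\big).
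\]
With $\Sigma=\bigoplus_j\Sigma_j$, define the contractions
\[
\cU=\cO\Sigma\cI,\qquad\cD=\cI\cO,\qquad T=\cD\Sigma,\qquad\text{so that}\quad\cU^{n+1}=\cO\Sigma T^n\cI .
\]
Explicitly, $(\cD b)_1^+=(\cD b)_m^-=0$ and
\begin{equation}\label{D}
(\cD b)_{j+1}^+(\ka-d_j)=e^{i(\ka-d_j/2)\ell_j}b_j^+(\ka),\qquad(\cD b)_j^-(\ka-d_j)=e^{i(\ka-d_j/2)\ell_j}b_{j+1}^-(\ka).
\end{equation}
For $\vt\in\R^{m-1}$, let $T_\vt$ be obtained by multiplying both phases in \eqref{D} by $e^{i\vt_j}$.

The entries of $T_\vt^n$ are sums over at most $2^n$ paths. As $\cD^m=0$, each path has at least $n'=\lfloor n/m\rfloor$ reflections, at momenta that are $\delta/2$-separated. Since $|r_j^\pm|\lesssim\langle\ka\rangle^{-1}$,
\begin{equation}\label{path}
\text{the amplitude of each path is at most }(C/\delta)^{n'}/n'!\,.
\end{equation}
So $T_\vt$ has spectral radius zero. The next lemma gives the true time scale.

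\begin{lemma}\label{lem:decay}
Uniformly in $\vt$, $\|T_\vt^n\|\lesssim e^{-cn/N}$.
\end{lemma}

\begin{proof}
\textbf{Step 1. (Reduction to a stationary estimate.)} The operator $I-T_\vt T_\vt^*$ projects onto the components $a_1^+,a_m^-$. We claim that
\begin{equation}\label{stat}
a=T_\vt a+a^{\rm in},\quad a^{\rm in}\in\Ran(I-T_\vt T_\vt^*),\quad\|a^{\rm in}\|=1\quad\Longrightarrow\quad\|a\|^2\lesssim N .
\end{equation}
For $|z|=1$, the operator $zT_\vt$ is again of the form $T_{\vt'}$. So \eqref{stat} gives $0\le P(z)\lesssim N$ for
\[
P(z)=I+\sum_{n\ge1}(z^nT_\vt^n+\bar z^nT_\vt^{*n})=(I-zT_\vt)^{-1}(I-T_\vt T_\vt^*)(I-\bar zT_\vt^*)^{-1}.
\]
Averaging $P(z)^2\lesssim NP(z)$ over $z$ yields $\sum_n\|T_\vt^na\|^2\lesssim N\|a\|^2$ for all $a$. The terms decrease, so $\|T_\vt^n\|^2\lesssim N/n$. Iterating proves the lemma.

\textbf{Step 2. (Flux and transfer.)} In \eqref{stat}, put $b=\Sigma a$. The densities to the left and right of the $j$th potential are $l_j=|a_j^+|^2+|b_j^-|^2$ and $q_j=|b_j^+|^2+|a_j^-|^2$. Integrating $|a|^2=|b|^2$ over $(\lambda,\infty)$ and using \eqref{D}, we get
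\[
\sum_{j=1}^{m-1}\int_\lambda^{\lambda+d_j}\big(|b_j^+|^2+|b_{j+1}^-|^2\big)+\int_\lambda^\infty\big(|b_1^-|^2+|b_m^+|^2\big)\le1 .
\]
Thus $\int_\R(l_1+q_m)\le2$, and for every interval $J$ and $1\le j<m$,
\begin{equation}\label{flux}
\int_J(q_j+l_{j+1})\lesssim1+|J|/d_j .
\end{equation}
The relation $b_j=\Sigma_ja_j$ gives $q_j\lesssim|s_j|^{-2}l_j$ and $l_j\lesssim|s_j|^{-2}q_j$. By \eqref{D},
\[
l_{j+1}(\ka)\le q_j(\ka+d_j)+q_j(\ka-d_j),
\]
and the same holds with $l_{j+1}$ and $q_j$ exchanged.

Fix a compact interval $J_0$ outside which all $|s_j|\ge1/2$. Then $\int q_j\lesssim\int_{J_0}q_j+\int l_j$ and $\int l_{j+1}=\int q_j$. It remains to prove $\int_{J_0}q_j\lesssim N$ for $1\le j<m$.

\textbf{Step 3. (The bound on $J_0$.)} Let $h_0$ be a small constant. Put $h=h_0\delta^{1/(2p+1)}$ if $p\ge1$, and $h=h_0$ if $p=0$. If $d_j\ge h$, then \eqref{flux} gives $\int_{J_0}q_j\lesssim1/h\lesssim N$.

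Suppose $d_j<h$. Cover $J_0$ by $O(1/h)$ consecutive intervals $J$ of length $h$, and let $J^*$ be the $mh$-neighborhood of $J$. Apply the transfer inequalities, to the left or to the right, until the first gap that is exterior or has $d_i\ge h$. There the mass in $J^*$ is $O(1)$. Therefore
\[
\int_Jq_j\lesssim\min\Big(\prod_{i\le j}\sup_{J^*}|s_i|^{-2},\ \prod_{i>j}\sup_{J^*}|s_i|^{-2}\Big).
\]
Let $Z$ be the finite set of all real zeros of the $s_i$. For small $h_0$, the interval $J^*$ is close to at most one point of $Z$. By \eqref{p}, the right side is $O(1)$ if $p=0$, which settles that case. If $p\ge1$, it is $O(1+\dist(J^*,Z)^{-2p})$. For the $O(1)$ intervals with $\dist(J^*,Z)\le h$ we use \eqref{flux} instead. The total is $O(h/\delta+1/h+h^{-2p})=O(N)$.
\end{proof}

\subsection{Compatible profiles}
For $\phi=(\phi_0,\dots,\phi_m)$, put $\iota\phi=(\phi,\phi)$ and $\Pi\phi=\sum_j1_{I_j}\phi_j$. Call $\phi$ \emph{compatible} if $\cO^*\iota\phi=\Sigma\cI\iota\phi$. Equivalently, $a=\cI\iota\phi$ satisfies $a=\cJ\Sigma a$.

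\begin{lemma}\label{lem:B}
Let $B=I+\iota^*\sum_{n\ge1}\cU^n\iota$ and $A=B\Pi^*$. Then $\phi=Af$ is the unique compatible vector with $\Pi\phi=f$. Moreover,
\[
B=AA^*,\qquad\|A\|^2\lesssim N,\qquad\|\phi_0\|_2+\|\phi_m\|_2\lesssim\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\Theta$ exchange $\phi^+$ and $\phi^-$. Then $\cO^*=\cJ\cI\Theta$, so $\Theta\cU=\cI^*\cJ\Sigma\cI$ is self-adjoint. Hence $\cU^*=\Theta\cU\Theta$ and $B=B^*$. Since $\iota\iota^*=I+\Theta$,
\[
\iota B=\Big(I+\sum_{n\ge1}(\cU^n+\cU^{*n})\Big)\iota=(I-\cU)^{-1}(I-\cO\cO^*)(I-\cU^*)^{-1}\iota .
\]
Thus $\cO^*(I-\cU)\iota B=0$, which says that $\Ran B$ is compatible.

Let $E_a$ restrict $\phi_j^+$ to $k<k_{j+1}$ and $\phi_j^-$ to $k>k_j$. Let $E_d$ restrict them to $k<k_j$ and $k>k_{j+1}$, respectively. These projections select negative arrival and departure momenta, so $\cU E_a=E_d\cU$. Also $E_a=E_d+Q$, where $Q=\Pi^*\Pi$ acts on both copies. In particular, $\cU^n$ maps $\Ran Q$ into $\Ran E_d$ for $n\ge1$. This gives $QBQ=Q$, that is, $\Pi A=I$.

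If $\phi$ is compatible, then $E_d=E_d\cO\cO^*$ gives
\[
E_d\iota\phi=E_d\cU\iota\phi=\cU E_d\iota\phi+\cU\iota Q\phi .
\]
Solve for $E_d\iota\phi$ and use $\iota^*E_d\iota=I-Q$ to obtain $\phi=BQ\phi$. This proves uniqueness and $B=BQB=AA^*$. Lemma \ref{lem:decay} gives $\|B\|\lesssim N$.

Finally, summing $\int_0^\infty|a_j|^2=\int_0^\infty|\Sigma_ja_j|^2$ over $j$ gives
\[
\int_{k>k_1}|\phi_0|^2+\int_{k<k_m}|\phi_m|^2\le2\|\Pi\phi\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Wiener norms}
Consider operators $X\phi(k)=\sum_i\mu_i(k)\phi(c_i\pm k)$. Let $\|X\|_W$ be the infimum of $\sum_i\|\mu_i\|_W$ over such representations, summed over the entries if $X$ is a matrix. This norm is submultiplicative. Since $-tk^2+\tau(c\pm k)^2$ equals $-(t-\tau)k^2$ plus an affine function, the free decay estimate gives
\begin{equation}\label{free}
\|e^{it\partial_x^2}Xe^{-i\tau\partial_x^2}\|_{L^1\to L^\infty}\lesssim\|X\|_W|t-\tau|^{-1/2},
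\end{equation}
with $X$ acting on Fourier transforms.

\begin{lemma}\label{lem:W}
We have $\|B\|_W\lesssim N^{(m+1)/2}$. If $m=2$ and $p=1$, then $\|B\|_W\lesssim\delta^{-2/3}$.
\end{lemma}

\begin{proof}
The operators $\cI,\cO,\Sigma$ have bounded $W$-norms, so it suffices to estimate $\sum_n\|T^n\|_W$.

\textbf{Step 1. (General $m$.)} Group the paths by their numbers $\nu\in\mathbb N^{m-1}$ of crossings of the gaps. Each entry of $T_\vt^n$ is $\sum_{|\nu|=n}e^{i\nu\cdot\vt}X_\nu$, where
\[
(X_\nu\phi)(\ka-\nu\cdot d)=e^{i\ka\nu\cdot\ell}\mu_\nu(\ka)\phi(\ka).
\]
Here $\mu_\nu$ is a sum of constants times products of shifted entries of $\Sigma$.

For any matrix $X_\vt$ of finite sums of this form, with $\nu\in\mathbb Z^{m-1}$, let $[X]^2$ be the sum of $\|\mu_\nu\|_2^2$ over all $\nu$ and all entries. If $\phi$ is placed in one component, the mean of $\|X_\vt\phi\|^2$ over $\vt$ is $\int|\phi|^2\sum|\mu_\nu|^2$, where the sum runs over that column. Hence $[YX]\le\sup_\vt\|Y_\vt\|\,[X]$. Since $[X^*]=[X]$, the same holds for $[XY]$.

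Now $[\Sigma-I]+[\Sigma']\lesssim1$ and $\cD^m=0$, so $[T^m]\lesssim1$ by telescoping. By Lemma \ref{lem:decay}, $[T^n]\lesssim e^{-cn/N}$ for $n\ge m$. The derivatives $\mu_\nu'$ are the coefficients of $\sum_iT^i\cD\Sigma'T^{n-1-i}$, whose norm $[\,\cdot\,]$ is $O(ne^{-cn/N})$. There are $O(n^{m-2})$ indices $\nu$. The Carlson and Cauchy--Schwarz inequalities give
\[
\|T^n\|_W\lesssim n^{(m-1)/2}e^{-cn/N}\qquad(n\ge m).
\]
Summation proves the first claim.

\textbf{Step 2. ($m=2$, $p=1$.)} By Step 1 we may assume that $d=d_1$ is small. Up to linear phases and one entry of $\Sigma$, the multipliers in $T^{n+1}$ are
\[
b_n(\ka)=\prod_{i=0}^{n-1}r_{(i)}(\ka-id),
\]
where $r_{(i)}$ alternates between $r_1^+$ and $r_2^-$. Let $Z_0$ be the set of common real zeros of $s_1,s_2$. Fix a small $\eta>0$ and let $4\le n\le\eta/d$. Use a smooth partition of unity separating $\dist(\ka,Z_0)\ge2\eta$ from $\dist(\ka,Z_0)\le3\eta$.

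In the first region, two consecutive factors have product of modulus at most $1-c$. So this part of $b_n$ has $H^1$ norm $O(ne^{-cn})$.

Near $\ka_0\in Z_0$, put $u=\ka-\ka_0$ and $M=\sum_{i<n}(u-id)^2\asymp nu^2+d^2n^3$. One of $s_1,s_2$ has a simple zero at $\ka_0$, and $|r_j^\pm|^2=1-|s_j|^2$. Hence $|b_n|\le e^{-cM}$. The logarithmic derivatives of the $r_{(i)}$ at $\ka_0$ are imaginary, since their moduli are maximal there. After removing a linear phase from $b_n$, we thus have
\[
|b_n'|\lesssim e^{-cM}\sum_{i<n}|u-id|\lesssim\sqrt n\,e^{-cM/2}.
\]
The $L^2$ norms of this part and of its derivative are $O(n^{-1/4}e^{-cd^2n^3})$ and $O(n^{1/4}e^{-cd^2n^3})$.

Altogether $\|b_n\|_W\lesssim e^{-cd^2n^3}$ for $n\le\eta/d$, which sums to $O(d^{-2/3})$. For $n=\lfloor\eta/d\rfloor$ this bound is below $1/2$. Submultiplicativity controls all larger $n$.
\end{proof}

\section{Proof of the uniform asymptotic completeness}\label{sec:AC}
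\subsection{The dispersive map}
For scalar $f\in L^2$, put $\phi=A\hat f$, $a=\cI\iota\phi$ and
\[
w_j(t)=e^{it\partial_x^2}\check\phi_j,\qquad u_j(t)=e^{-i(\gamma_j+\chi_j)}\g_j(t)\cF_j\big(e^{-it(\omega_j+\ka^2)}a_j|_{\R_+}\big).
\]
The function $u_j$ solves the equation with the $j$th potential alone. By \eqref{Fa},
\[
u_j(t)=\cT_j(t)w(t),\qquad\cT_j(t)w:=\big(1_{x<x_j(t)}w_{j-1}+1_{x>x_j(t)}w_j\big)e_1+K_j(t)w .
\]
The integral operator $K_j(t)$ acts on $(w_{j-1},w_j)$. Its kernel is bounded in modulus by $G_j(x-x_j(t),x'-x_j(t))$, where $G_j$ comes from the Fourier transform of $\rho_j$ in $\ka$. By Lemma \ref{lem:F} and the Paley--Wiener theorem,
\begin{equation}\label{tail}
\|e^{\beta|x'|}G_j(x,x')\|_{L^2_{x'}}\lesssim e^{-\beta|x|}.
\end{equation}
Define
\begin{equation}\label{S}
S_+(t)f=\sum_{j=1}^mu_j-\sum_{j=1}^{m-1}w_je_1=\cT(t)w(t),\qquad\cT(t)w:=\sum_{j=0}^m1_{{\rm gap}\,j}\,w_je_1+\sum_{j=1}^mK_j(t)w .
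\end{equation}
For $f=(f_1,f_2)$, set $S(t)f=S_+(t)f_1+\cC S_+(t)\bar f_2$. In this case $w$ denotes the free waves of both summands. The operator $\cT(t)$ is uniformly bounded on $L^2$ and on $L^\infty$.

We record three consequences. First,
\begin{equation}\label{lim}
\|S(t)f-e^{-itH_0}f\|_2\to0\qquad(t\to\infty).
\end{equation}
Indeed, $K_j(t)w(t)\to0$ by \eqref{tail}, free decay and density. Also, for a free wave, restriction to gap $j$ is asymptotically the same as restriction of the Fourier transform to $I_j$, and $\Pi A=I$.

Second, $S_+f-u_j$ consists of the terms $K_iw$ with $i\ne j$ and of free waves supported outside $(x_{j-1}(t),x_{j+1}(t))$. We have $(i\partial_t-H(t))S_+f=-\sum_jV_j(t)(S_+f-u_j)$. So $E(t)f:=(i\partial_t-H(t))S(t)f$ satisfies
\begin{equation}\label{E}
\|E(t)f\|_{L^1\cap L^2}\lesssim\eps(t)M_f(t),\qquad M_f(t):=\min(\|w(t)\|_2,\|w(t)\|_\infty)\lesssim N^{1/2}\|f\|_2 .
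\end{equation}
Third, with $P_{d,j}(t)=\g_j(t)P_{d,j}\g_j(t)^{-1}$, we have $P_{d,j}(t)u_j=0$. Hence $\|P_{d,j}(t)S(t)\|\lesssim\eps(t)$.

\begin{lemma}\label{lem:SS}
We have $S(t)S(t)^\dagger+\sum_jP_{d,j}(t)=I+O(\eps(t))$ and $\|S(t)\|\lesssim1$.
\end{lemma}

\begin{proof}
Fix $t$ and conjugate $\cU$ and $B$ by $e^{it\partial_x^2}$, so that they act in physical space. This replaces $y_j$ by $x_j=x_j(t)$. Since $B=AA^*$, we have $S_+S_+^*=\cT B\cT^*$.

Write $\cU=\sum_j\cU_j$, where $\cU_j$ contains only $\Sigma_j$, and put $B_j=I+\iota^*\cU_j\iota$. On the amplitudes $a_j$, the operator $B_j$ is $I+\cJ\Sigma_j$. This equals $A_jA_j^*$, where $A_j$ extends $a_j|_{\R_+}$ to a solution of $a_j=\cJ\Sigma_ja_j$. So \eqref{Fa} gives
\[
\cT_jB_j\cT_j^*\sigma_3=P_j^+(t):=\g_jP_j^+\g_j^{-1}.
\]
We claim that
\begin{equation}\label{loc}
\cT B\cT^*-e_1e_1^*=\sum_j(\cT_jB_j\cT_j^*-e_1e_1^*)+O(\eps(t)).
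\end{equation}

Up to modulations, a transmission in $\cU_j$ is a convolution, and a reflection is a convolution composed with $x\mapsto2x_j-x$. The convolution measures have exponentially small tails. Put $R=(L+\delta t)/10$. Truncate these measures to $[-R,R]$, and the kernel of $K_j$ to $[x_j-R,x_j+R]^2$. This changes $\cU$ and $\cT$ by $O(e^{-\beta R})$. Since $\sum\|\cU^n\|\lesssim N$, it changes each side of \eqref{loc} by $O(N^2e^{-\beta R})=O(\eps(t))$.

For the truncated operators, \eqref{loc} is exact. Indeed, $\cT$ reads the $j$th component only on $[x_j-R,x_{j+1}+R]$, and the $j$th component of $\cT^*g$ is supported there. By induction on $n\ge1$, the component $(j,+)$ of $\cU^n\iota\cT^*g$ is supported in
\[
x\le x_j+(n+1)R-10(n-1)R .
\]
Likewise, the component $(j,-)$ is supported in $x\ge x_{j+1}-(n+1)R+10(n-1)R$. So all the terms of $B$ with $n\ge2$ contribute zero.

For $n=1$, the term $\cT\iota^*\cU_j\iota\cT^*$ involves only the components $j-1,j$ within distance $2R$ of $x_j$. There $\cT$ and $\cT_j$ agree. For $n=0$, expand $\cT\cT^*$ and note that different $K_j$ have disjoint supports. This proves \eqref{loc}.

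It follows that $\|S_+\|\lesssim1$. Multiply \eqref{loc} by $\sigma_3$, add its conjugate by $\cC$, and apply Lemma \ref{lem:exp} to conclude.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AC}}
\textbf{Step 1. (An invertible approximate flow.)} On $X=L^2\oplus X_d$, put $J(t)(f,z)=S(t)f+D(t)z$. Its adjoint for the $\sigma_3$ forms is $J^\dagger g=(S^\dagger g,(P_{d,j}\g_j^{-1}g)_j)$. Lemma \ref{lem:SS} gives $JJ^\dagger=I+O(\eps(t))$.

By \eqref{E}, $\frac d{dt}\langle\sigma_3Sf,Sf'\rangle=O(\eps(t))\|f\|_2\|f'\|_2$. Together with \eqref{lim}, this gives $S^\dagger S=I+O(\eps(t))$. We saw that $P_{d,j}(t)S(t)=O(\eps(t))$, and the discrete modes of different potentials overlap by $O(\eps(t))$. So $J^\dagger J=I+O(\eps(t))$ too. Hence $J(t)$ is invertible, with $\|J(t)^{\pm1}\|\lesssim1$.

\textbf{Step 2. (Asymptotic integration.)} Extend $\Lambda$ by $0$ on $L^2$. Extend $E$ to $X$ by $E=(i\partial_t-H(t))J+J\Lambda$, so that $E(t)z=-\sum_{i\ne j}V_i(t)\g_j(t)z_j$. Then $J(t)\xi(t)$ solves \eqref{CTM} if and only if
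\[
i\xi'=(\Lambda+Y(t))\xi,\qquad Y=-J^{-1}E,\qquad\|Y(t)\|\lesssim e^{-\beta L-2\eta t},
\]
where $\eta=\beta\delta/2$. We look for solutions $\xi=(I+Z(t))e^{-it\Lambda}\xi_0$. This requires $iZ'=[\Lambda,Z]+Y(I+Z)$.

Split $X=\bigoplus_\lambda X_\lambda$ according to the imaginary part $\lambda$ of the spectrum of $\Lambda$. Thus $L^2\subset X_0$, and $\|e^{-it\Lambda}|_{X_\lambda}\|\lesssim\langle t\rangle^Ce^{\lambda t}$ for $t\in\R$. For an operator function $G$, define the block of $\Gamma G$ from $X_{\lambda'}$ to $X_\lambda$ by
\[
(\Gamma G)_{\lambda\lambda'}(t)=-i\int_{t_0}^te^{-i(t-t')\Lambda}G_{\lambda\lambda'}(t')e^{i(t-t')\Lambda}\,dt',
\]
where $t_0=\infty$ if $\lambda\ge\lambda'$, and $t_0=0$ otherwise. We may assume that $2\eta$ is less than every positive difference $\lambda-\lambda'$. Then
\[
\sup_te^{\eta t}\|\Gamma G(t)\|\lesssim\delta^{-C}\int_0^\infty e^{\eta t}\|G(t)\|\,dt .
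\]
By \eqref{adm} and contraction, $Z=\Gamma(Y+YZ)$ has a solution with $\|Z(t)\|\lesssim\delta^{-C}e^{-\beta L-\eta t}$. The same estimate applies to the vector $Z(t)f$ for $f\in L^2$, because $\Lambda f=0$. It gives
\begin{equation}\label{Z}
\|Z(t)f\|\lesssim\delta^{-C}e^{-\eta t}\int_0^\infty e^{\eta t'}\|E(t')f\|_2\,dt' .
\end{equation}

\textbf{Step 3. (Conclusion.)} Put $\Omega(t)=J(t)(I+Z(t))|_{L^2}$. It solves \eqref{CTM} and equals $S(t)+O(\eps(t))$. Conservation of the $\sigma_3$ form and \eqref{lim} give $\Omega(t)^\dagger\Omega(t)=I$. So $P_c(t)$ is a projection. Since $U(t,\tau)^\dagger=U(\tau,t)$,
\[
U(t,\tau)P_c(\tau)=\Omega(t)\Omega(\tau)^\dagger=P_c(t)U(t,\tau).
\]
Finally, put $\G(t)=(I-P_c(t))J(t)(I+Z(t))|_{X_d}$. Then $\G(t)e^{-it\Lambda}z$ is a solution, and $\G=D+O(\eps(t))$ because $S^\dagger D=O(\eps(t))$. Thus $(\Omega(t),\G(t))=J(t)+O(\eps(t))$ is an isomorphism with uniform bounds, and all the assertions follow.\qed

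\section{Proof of the upper bounds}\label{sec:disp}
The bound for $\sA$ is contained in Lemma \ref{lem:B}. Put $R(t)=\Omega(t)-S(t)$, which equals $J(t)Z(t)|_{L^2}$. The function $R(t)f$ tends to zero in $L^2$, so Duhamel's formula gives
\[
R(t)f=i\int_t^\infty e^{-i(t-t')H_0}\Big(\sum_jV_j(t')R(t')f-E(t')f\Big)dt' .
\]
We use $\|V_jRf\|_1\lesssim\|Rf\|_2$, free decay, \eqref{E} and \eqref{Z} to obtain
\begin{equation}\label{R}
\|R(t)f\|_{L^2\cap L^\infty}\lesssim\delta^{-C}e^{-\beta L}\int_0^\infty e^{-\eta(t+t')}\big(1+|t-t'|^{-1/2}\big)M_f(t')\,dt' .
\end{equation}
In particular, $\|R(t)\|_{L^2\to L^2\cap L^\infty}\lesssim\delta^{-C}e^{-\beta L-\eta t}$. Its contribution to every Strichartz norm is therefore $O(1)$.

\subsection{Pointwise decay}
Expand $\Omega(t)\Omega(\tau)^\dagger$ using $\Omega=S+R$. We have
\[
S_+(t)S_+(\tau)^*=\cT(t)e^{it\partial_x^2}Be^{-i\tau\partial_x^2}\cT(\tau)^*.
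\]
By \eqref{free}, $S(t)S(\tau)^\dagger$ has $L^1\to L^\infty$ norm $O(\|B\|_W|t-\tau|^{-1/2})$. For the same reason, $f=S(\tau)^\dagger g$ satisfies $M_f(t')\lesssim\|B\|_W|t'-\tau|^{-1/2}\|g\|_1$.

Insert this into \eqref{R} and use $|t-\tau|^{1/2}\le|t-t'|^{1/2}+|t'-\tau|^{1/2}$. Since $\|B\|_W\lesssim\delta^{-C}$,
\[
\|R(t)S(\tau)^\dagger\|_{L^1\to L^\infty}\lesssim\delta^{-C}e^{-\beta L}|t-\tau|^{-1/2}.
\]
The term $S(t)R(\tau)^\dagger$ is handled by duality. Factoring through $L^2$ shows that $R(t)R(\tau)^\dagger$ has norm $O(\delta^{-C}e^{-\beta L-\eta(t+\tau)})$, which obeys the same bound. Hence $\sK\lesssim1+\sup\|B\|_W$, and Lemma \ref{lem:W} applies.

\subsection{Strichartz estimates}
It suffices to estimate $u=S_+f$ with $\|f\|_2=1$. By \eqref{S} and the free Strichartz estimate, $\|u\|_{L^4L^\infty}\lesssim\|A\|$. Interpolation with $\|u\|_{L^\infty L^2}\lesssim1$ gives $\sS_q\lesssim N^{2/q}$.

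Now assume (H4). We prove that
\begin{equation}\label{Str}
\|u\|_{L^qL^r}\lesssim\|A\|^{2/q}.
\end{equation}

\textbf{Step 1. (An estimate in time.)} For disjoint intervals $J$,
\begin{equation}\label{super}
\sum_J\|1_Jg\|_{\dot H^{-1/4}}^2\lesssim\|g\|_{\dot H^{-1/4}}^2 .
\end{equation}
Indeed, the Gagliardo formula gives
\[
\Big\|\sum_J1_Jg_J\Big\|_{\dot H^{1/4}}^2\lesssim\sum_J\Big(\|g_J\|_{\dot H^{1/4}}^2+\int\frac{|g_J(t)|^2}{\dist(t,\partial J)^{1/2}}\,dt\Big)\lesssim\sum_J\|g_J\|_{\dot H^{1/4}}^2,
\]
where the last step is the fractional Hardy inequality. This estimate is dual to \eqref{super}.

\textbf{Step 2. (Quadratic variation.)} By \eqref{S}, $v(t)=e^{itH_0}u(t)$ satisfies $iv'=\sum_je^{itH_0}V_j(t)u_j$. We have $e^{itH_0}\g_j(t)=\g_j(0)e^{it(H_0+\omega_j\sigma_3)}$. So, up to a fixed unitary operator, the $j$th term is $e^{itH_0}g(t)$, with
\[
g(t,x)=\frac{e^{it\omega_j\sigma_3}}{\sqrt{2\pi}}\int_0^\infty e^{-it(\omega_j+\ka^2)}V_j(x)\,a_j(\ka)\cdot F_j(x,\ka)\,d\ka .
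\]
The two components of $g$ have time frequencies $\ka^2$ and $2\omega_j+\ka^2$. By (H4) and \eqref{asym}, $|F_j(x,\ka)|\lesssim\langle x\rangle|\ka|$ for real $\ka$. Plancherel's theorem in $t$ gives
\[
\|g(\cdot,x)\|_{\dot H^{-1/4}}\lesssim\langle x\rangle|V_j(x)|\,\|a_j\|_2 .
\]
Taking the Fourier transform in $x$ and using Minkowski's inequality, we also have
\[
\Big\|\int_Je^{itH_0}g(t)\,dt\Big\|_2\lesssim\int\|1_Jg(\cdot,x)\|_{\dot H^{-1/4}}\,dx .
\]
With \eqref{super}, this yields $\sum_i\|v(t_{i+1})-v(t_i)\|_2^2\lesssim\|A\|^2$ for every increasing sequence $(t_i)$.

\textbf{Step 3. (Decomposition into step functions.)} Restart each time the continuous function $v$ has moved by $2^{-n}$. This produces a step function $v_n$ with $\|v-v_n\|_{L^\infty L^2}\le2^{-n}$ and $O(4^n\|A\|^2)$ steps; note that $\|A\|\ge1$. Apply the free Strichartz estimate on each step of $v_0$ and of $v_{n+1}-v_n$. Since $\|v\|_{L^\infty L^2}\lesssim1$, we obtain
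\[
\|u\|_{L^qL^r}\lesssim\sum_{n\ge0}2^{-n}(4^n\|A\|^2)^{1/q}\lesssim\|A\|^{2/q}.
\]
This proves \eqref{Str} and completes the proof of Theorem \ref{thm:up}.\qed

\section{Proof of the lower bounds}\label{sec:low}
Assume (G), and let $\delta$ be small. Put $h=\delta^{1/(2p+1)}$, so that $N=h/\delta=h^{-2p}$. We trap waves in gap $p$, which has at least $p$ potentials on each side. Below, $\epsilon>0$ is a small constant independent of $\delta$.

\subsection{The Strichartz and profile constants}
Choose $X_1^0=0$, $X_{p+1}^0-X_p^0=\pi$, and $X_{j+1}^0-X_j^0=1$ for $j\ne p$. Take $y_j=X_j^0/h$ and $v_j=j\delta$, which is $\delta$-admissible. With $t_*=1/(h\delta)$, we have $X_j:=hx_j(t)=X_j^0+jt/t_*$. We consider $0\le t\le\epsilon t_*$.

\textbf{Step 1. (A frozen mode.)} The matrix $\Xi_j=-i(I+\sigma_1\Sigma_j)(I-\sigma_1\Sigma_j)^{-1}$ is analytic near $\ka=0$ and vanishes there. It is real for real $\ka$, being the Cayley transform of a symmetric unitary matrix.

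Let $g_0,\dots,g_m$ solve $g''=-\xi^2g$, and put $\ka=h\xi$. By \eqref{asym}, $g_{j-1}(hx)$ and $g_j(hx)$ are the left and right plane wave parts of a solution $a_j\cdot F_j(x-x_j,\ka)$ exactly when
\begin{equation}\label{match}
(g_{j-1},g_j)(X_j)=\xi^{-1}\Xi_j(h\xi)\,(g_{j-1}',-g_j')(X_j).
\end{equation}
Impose \eqref{match} for all $j$, together with $g_0'(X_1)=g_m'(X_m)=0$ and $g_p'(X_p)=\xi$. These are $2m+3$ real equations for $\xi$ and the coefficients of the $g_j$.

At $h=0$ and $X=X^0$, they decouple into Dirichlet problems. A solution is $\xi=1$, $g_p=\sin(\cdot-X_p)$, and $g_j=0$ for $j\ne p$. It is nondegenerate because $\sin1\ne0$ and $\cos\pi\ne0$. The implicit function theorem gives a solution that is smooth in $(h,X)$.

For $j\ne p$, the equations bound $g_j$ by $Ch(|g_{j-1}|+|g_j|+|g_{j+1}|)$, where $|\cdot|$ is the size of the coefficients. Induction from the outside gives $g_j=O(h^{|j-p|})$. Hence $g_0$ and $g_m$ are $h^p$ times smooth functions. Also $a_j=O(1)$, $\partial_ta_j=O(1/t_*)$ and $\partial_t\ka=O(h/t_*)$.

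\textbf{Step 2. (An approximate solution.)} Choose fixed $\theta_j\in C_c^\infty$, equal to $1$ near $X_j^0$ and to $0$ near the other $X_i^0$. We take their sum to be $1$ near $[X_1^0,X_m^0]$, and we let only consecutive supports overlap. With $\Phi(t)=\int_0^t\ka^2$, put
\[
\psi=\sum_j\theta_j(hx)\psi_j,\qquad\psi_j=e^{-i(\omega_jt+\gamma_j+\Phi)}\g_j(t)\big(a_j\cdot F_j(\cdot,\ka)\big).
\]
Then $\psi$ is bounded and supported in $|x|\lesssim1/h$, and $\|\psi\|_2\asymp h^{-1/2}$.

Since $\partial_\ka F_j=O(\langle x\rangle)$, each $\psi_j$ solves its one-potential equation up to $O(1/t_*)$ on this region. The Galilei phases $k_jx-k_j^2t$ are $O(\delta/h)$. So on the overlaps, $\psi_j-\psi_{j+1}=O(\delta/h)$ and $\partial_x(\psi_j-\psi_{j+1})=O(\delta)$. Using $h\delta=1/t_*$, we find
\begin{equation}\label{quasi}
(i\partial_t-H(t))\psi=O(1/t_*)\,1_{|x|\lesssim1/h}+h^{p+2}e^{-i\Phi}(b_0+b_m)(t/t_*,hx)\,e_1 .
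\end{equation}
The functions $b_0,b_m$ come from the two exterior cutoffs. They are uniformly smooth, with compact support in the second variable, to the left of $X_1^0$ and to the right of $X_m^0$.

\textbf{Step 3. (Pairing with an exact solution.)} We have $\|P_{d,j}(0)\psi(0)\|_2=O(1)$. By Lemma \ref{lem:SS} and Theorem \ref{thm:AC}, there is a unit vector $f$ such that $u=\Omega f$ satisfies $|\langle\sigma_3u(0),\psi(0)\rangle|\gtrsim h^{-1/2}$.

The first error in \eqref{quasi} changes this pairing by $O(\epsilon h^{-1/2})$. On the support of $b_0$, the first component of $u$ is $e^{it\partial_x^2}\check\phi_0$, up to $O(e^{-c/h})$ in $L^2$. By Lemma \ref{lem:B}, $\|\phi_0\|_2\lesssim1$. So the contribution of $b_0$ is controlled by the $L^2_k$ norm of
\[
h^{p+1}\int_0^te^{i(k^2t'-\Phi(t'))}\,\hat b_0(t'/t_*,k/h)\,dt' .
\]
For $|k|\le h/2$, the derivative of the phase has size $h^2$. Integration by parts bounds this part of the norm by $Ch^{p-1/2}$. For $|k|\ge h/2$, Minkowski's inequality in $x$ and Plancherel's theorem in $t'$ give the bound
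\[
Ch^{-1/2}\big\|h^{p+2}b_0(t'/t_*,hx)\big\|_{L^1_xL^2_{t'}}\lesssim h^{p+1/2}(\epsilon t_*)^{1/2}=\epsilon^{1/2}h^{-1/2}.
\]
The term $b_m$ is treated in the same way.

Thus $|\langle\sigma_3u(t),\psi(t)\rangle|\gtrsim h^{-1/2}$ for $t\le\epsilon t_*$. H\"older's inequality gives $\|u(t)\|_r\gtrsim h^{1/2-1/r}=h^{2/q}$. Therefore
\[
\sS_q\gtrsim(h^2t_*)^{1/q}=N^{1/q}.
\]
Comparing with \eqref{Str} for $q=4$ gives $\sA\gtrsim N^{1/2}$.

\subsection{The pointwise constant}
Consider the following model of the network. A path starts at $e$, the unit vector of the component $a_{p+1}^+$ in $\C^{2m}$. At step $n=0,1,\dots$ it scatters according to $\Sigma(-n\delta)$ and crosses an interior gap $j$ with the phase
\begin{equation}\label{phase}
\exp i\Big(\xi_j+\sum_lq_{lj}\nu_l\Big).
\end{equation}
Here $\nu$ counts the earlier crossings, and $\xi_j,q_{lj}$ are real. Let $\alpha_n$ be the total amplitude of return to $e$ after $n$ steps.

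\begin{lemma}\label{lem:real}
For all $\xi_j,q_{lj}$ and every finitely supported sequence $(\theta_n)_{n\ge1}$,
\[
\Big|\sum_n\theta_n\alpha_n\Big|\lesssim\sK(\delta)\Big\|\sum_n\theta_ne^{inx}\Big\|_{L^1(\mathbb T)}.
\]
\end{lemma}

\begin{proof}
Take any admissible configuration. For $g\in L^1\cap L^2$, put $f=\Omega(0)^\dagger g$. By Theorem \ref{thm:AC} and the free asymptotics, $(2t)^{1/2}|(\Omega(t)f)_1(2tk)|\to|\hat f_1(k)|$ in $L^2_k$. So $\|\hat f_1\|_\infty\le\sqrt2\,\sK\|g\|_1$. By duality, for scalar $f$,
\[
\|\Omega(0)(f,0)\|_\infty\le\sqrt2\,\sK\|\hat f\|_1 .
\]
Also $\|w(t)\|_\infty\lesssim\|B\|_W\|\hat f\|_1$. Hence \eqref{S} and \eqref{R} show that, on the middle third of gap $p$,
\begin{equation}\label{mid}
|w_p(0,x)|\lesssim(\sK+\delta^{-C}e^{-\beta L})\|\hat f\|_1 .
\end{equation}

Choose $d_j$ close to $\delta$, and $\ka_*<0$ close to $0$, with $\ka_*,d_1,\dots,d_{m-1}$ rationally independent. Let $\hat f$ tend to the unit mass at $k_{p+1}+\ka_*\in I_p$. By \eqref{path} we may pass to the limit in the series for $A$. Then $|w_p(0,x+y_{p+1})|$ tends to $(2\pi)^{-1/2}|G(x)|$, where
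\[
G(x)=\sum_\nu\alpha_\nu e^{i(\ka_*-\nu\cdot d)x}+\text{other terms}.
\]
Here $\alpha_\nu$ sums the paths of $T$ from $e$ to $e$ with initial momentum $\ka_*$ and crossing numbers $\nu$. The other terms come from paths that start or end heading left. Their frequencies are $\ka_*+\nu\cdot d$ with $\nu\in\mathbb N^{m-1}\setminus\{0\}$, or lie in $-\ka_*+\sum_j\mathbb Zd_j$.

By Kronecker's theorem, we can let every $\ell_j\to\infty$ in such a way that $(\ka_*-d_j/2)\ell_j\to\xi_j$ and $-d_l\ell_j\to q_{lj}$ modulo $2\pi$. The phases in \eqref{D} along the paths defining $\alpha_\nu$ then converge to \eqref{phase}. By \eqref{path}, a subsequence of the functions $G$ converges uniformly to an almost periodic function. By \eqref{mid}, this limit is $O(\sK)$ on arbitrarily long intervals, and hence everywhere.

By Kronecker's theorem again, the same bound holds for its lift to the torus with one angle for each of $\ka_*,d_1,\dots,d_{m-1}$. Take the first Fourier coefficient in the angle of $\ka_*$, and set the other angles equal to $x$. We get a function of size $O(\sK)$ whose coefficient of $e^{-inx}$, for $n\ge1$, is $\sum_{|\nu|=n}\alpha_\nu$. Integrate it against $\sum\theta_ne^{inx}$. Finally, let $d_j\to\delta$ and $\ka_*\to0$ in this finite sum.
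\end{proof}

Suppose that the phase in gap $j$ is $\zeta_j(\ka)=e^{i(\xi_j+\xi_j'\ka)}$, evaluated at $\ka=-|\nu|\delta$. This is of the form \eqref{phase}. One step is then a contraction $M(\ka)$ on $\C^{2m}$, and
\[
\alpha_n=\langle M(-(n-1)\delta)\cdots M(-\delta)M(0)e,e\rangle .
\]
The reflection coefficient of the potentials $j,\dots,m$, for $j>p$, is given by
\begin{equation}\label{cf}
\varrho_m=r_m^-,\qquad\varrho_j=r_j^-+\frac{s_j^2\eta_j}{1-r_j^+\eta_j},\qquad\eta_j=\zeta_j^2\varrho_{j+1}.
\end{equation}
Define $\varrho_j$ for $j\le p$ by the mirror image of \eqref{cf}, starting from $\varrho_1=r_1^+$.

Assume that the denominators do not vanish at $\ka=0$, so that $\varrho_j(0)=-1$. Set $a_{p+1}^+=1$ and $a_p^-=\zeta_p\varrho_{p+1}$, and solve the equations $Ma=a$ in all the other components. This gives an analytic vector $a(\ka)$ with
\begin{equation}\label{Ma}
Ma=a+(\zeta_p^2\varrho_p\varrho_{p+1}-1)e .
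\end{equation}
Each transmission contributes a factor $s_j=O(\ka)$. So $a(0)$ is supported in gap $p$, and the amplitudes leaving the system are $O(\ka^p)$.

Let $\tilde a$ be the part of $a$ at the potentials $j\equiv p+1\pmod2$. Then $\tilde a(0)=e$. Since $M$ reverses the parity of $j$, the equation \eqref{Ma} splits according to this parity.

\subsubsection{Proof that $\sK\gtrsim N$}
We choose the phases by a boundary version of Schur's algorithm. Let $j>p$, and let $\varphi$ be analytic near $0$ and unimodular for real $\ka$. We claim that there are $\zeta_{j-1},\dots,\zeta_{m-1}$, with all the denominators nonzero at $0$, such that
\[
\zeta_{j-1}^2\varrho_j=\varphi+O(\ka^{2(m-j+1)}).
\]
Since $|r_j^-|=1+O(\ka^2)$, we can choose $\zeta_{j-1}$ so that $Y:=\varphi\zeta_{j-1}^{-2}-r_j^-=O(\ka^2)$. This proves the claim for $j=m$.

For $j<m$, put $\tilde\varphi=Y/(s_j^2+r_j^+Y)$. This is the value of $\eta_j$ for which \eqref{cf} gives $\varrho_j=\varphi\zeta_{j-1}^{-2}$. For real $\ka\ne0$, the M\"obius map $\eta_j\mapsto\varrho_j$ preserves the unit circle, because $\Sigma_j$ is unitary. So $\tilde\varphi$ is unimodular on the real line, and hence analytic at $0$. Moreover $1-r_j^+\tilde\varphi=(1+r_j^+Y/s_j^2)^{-1}$ is nonzero at $0$. By downward induction we can arrange $\eta_j=\tilde\varphi+O(\ka^{2(m-j)})$. The factor $s_j^2$ in \eqref{cf} gains two more orders, which proves the claim.

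Apply the claim with $\varphi=1$ on both sides of gap $p$, and let $\zeta_p$ be the product of the two resulting phases for that gap. Then $\zeta_p^2\varrho_p\varrho_{p+1}=1+O(\ka^{2p})$, and \eqref{Ma} gives
\[
M(\ka-\delta)M(\ka)\tilde a(\ka)=\tilde a(\ka-2\delta)+O(\delta+|\ka|^{2p}).
\]
Since the $M(\ka)$ are contractions, telescoping shows that, for even $n\le\epsilon N$,
\[
\alpha_n=1+O(n\delta+n(n\delta)^{2p})=1+O(\epsilon).
\]
In Lemma \ref{lem:real}, take triangular weights of height $1$ on these $n$. The associated Fej\'er kernel has bounded $L^1$ norm, so $\sK\gtrsim N$.

\subsubsection{Proof that $\sK\gtrsim N^{(p-1)/6}$}
We may assume $p\ge2$. Take constant phases $\zeta_p=1$ and $\zeta_j=e^{i\vt_j}$ for $j\ne p$. Let $\vt$ consist of the $2p-2$ variables $\vt_j$ with $1\le|j-p|\le p-1$, near $\vt^0=(\pi/4,\dots,\pi/4)$. If there is one more gap, fix its angle at $\pi/4$.

\textbf{Step 1. (The accumulated phase.)} By the implicit function theorem, there is an analytic $\mu(\ka,\vt)$ with $\mu(0,\vt)=0$ and $e^{2i\mu}=\varrho_p\varrho_{p+1}$, where the right side is computed with the phases $\zeta_je^{-i\mu}$. Applying \eqref{Ma} to $e^{-i\mu}M$ gives an eigenvector with $Ma=e^{i\mu}a$. Its outgoing amplitudes are $O(\ka^p)$, so $\im\mu=O(\ka^{2p})$ for real $\ka$.

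Fix an even $n$ with $n\asymp\epsilon N$ and $n\le\epsilon N$. Telescoping as before gives
\begin{equation}\label{wkb}
\alpha_n(\vt)=e^{i\Psi(\vt)}+O(\epsilon),\qquad\Psi(\vt)=2\sum_{0\le l<n/2}\re\mu(-2l\delta,\vt).
\end{equation}
Now differentiate \eqref{cf}. Using $\zeta^2/(1-\zeta^2)^2=-1/(4\sin^2\vt)$ for $\zeta=e^{i\vt}$, and the fact that $s_l'(0)$ is imaginary, we obtain for $j>p$
\[
\partial_{\vt_j}\mu=\ka^{2(j-p)}\Big(\prod_{l=p+1}^j\frac{|s_l'(0)|^2}{4\sin^2\vt_l}+O(\ka)\Big).
\]
The remainder is analytic, and the mirror formula holds for $j<p$.

Put $\lambda_j=Nh^{2|j-p|}$. Every derivative of $\Psi$ of order at most three that contains $\partial_{\vt_j}$ is $O(\lambda_j)$. The Hessian $\mathcal H$ of $\Psi$ at $\vt^0$ satisfies $|\mathcal H_{jj}|\asymp\lambda_j$, with constants depending on $\epsilon$. For $j\ne l$, we have $\mathcal H_{jl}=O(h\sqrt{\lambda_j\lambda_l})$. If $|j-p|\ne|l-p|$, this follows from the preceding bound. Otherwise the two gaps are on opposite sides, and the leading term of $\partial_{\vt_j}\mu$ does not depend on $\vt_l$. Therefore
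\[
|\det\mathcal H|\asymp\prod_j\lambda_j=N^{p-1}.
\]
On the box $|\vt_j-\vt_j^0|\le\epsilon\lambda_j^{-1/3}$, the function $\Psi$ differs from its quadratic Taylor polynomial $\Psi_2$ by $O(\epsilon^3)$.

\textbf{Step 2. (Refocusing.)} Let $\varphi\ge0$ be a standard bump function rescaled to this box. By \eqref{wkb},
\[
\Big|\int\alpha_n(\vt)e^{-i\Psi_2(\vt)}\varphi(\vt)\,d\vt\Big|\gtrsim\prod_j\lambda_j^{-1/3}.
\]
On the other hand, write $\alpha_n(\vt)=\sum_\nu\alpha_{n,\nu}e^{i\nu\cdot\vt}$, where $\nu$ records the crossings of the gaps with variable phases. Expand $\varphi$ in a Fourier integral and evaluate the Fresnel integrals. The integral above becomes
\[
C|\det\mathcal H|^{-1/2}\int\hat\varphi(\xi)\sum_\nu\alpha_{n,\nu}e^{iQ_\xi(\nu)}\,d\xi,
\]
with real quadratic polynomials $Q_\xi$ and $\|\hat\varphi\|_1\lesssim1$.

The increment of $Q_\xi$ at each crossing is affine in $\nu$. So, up to a unimodular factor, the inner sum is the return amplitude after $n$ steps for suitable phases \eqref{phase}. Lemma \ref{lem:real}, with a single nonzero weight, bounds it by $C\sK$. We conclude that
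\[
\sK\gtrsim\prod_j\lambda_j^{1/2-1/3}=N^{(p-1)/6}.
\]
Together with Theorem \ref{thm:up}, this completes the proof of Theorem \ref{thm:low}.\qed

\end{document}
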